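# Concentration on arcs through resonance: the Ambrosetti–Malchiodi–Ni conjecture for curves in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Xu and Yang constructed Neumann solutions of $\varepsilon^2\Delta u-Vu+u^p=0$ that concentrate on a nondegenerate stationary arc in a planar domain. They assumed the gap condition $|\varepsilon^2j^2-\lambda_*|\ge c\varepsilon$. We prove existence in every dimension, for every exponent at which the transversal ground state exists, and we narrow the gap to any quantity much larger than $\varepsilon^2$. Under an explicit twist condition we remove the gap altogether. For constant $V$ and subcritical $p$, solutions exist for every small $\varepsilon$ with no extra hypothesis.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain, and let $V,\rho$ be smooth and positive on $\overline\Omega$. Put $n=d-1$. Assume $p>1$, and $p<\frac{n+2}{n-2}$ if $n\ge3$. We study

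$$\varepsilon^2\rho^{-1}\operatorname{div}(\rho\nabla u)-Vu+u^p=0,\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1.1}$$

The main case is $\rho\equiv1$. The weight is included for Corollary 3.

Let $w$ be the positive radial decaying solution of $\Delta w-w+w^p=0$ in $\mathbb R^n$. Let $\lambda_0=\omega_0^2$ be the positive eigenvalue of $L=\Delta-1+pw^{p-1}$.

Throughout, $\Gamma\subset\overline\Omega$ is a smooth embedded arc that meets $\partial\Omega$ exactly at its endpoints, orthogonally. We assume that it is a nondegenerate critical point, among arcs with ends on $\partial\Omega$, of

$$\mathcal J(\gamma)=\int_\gamma\rho V^\sigma,\qquad \sigma=\frac{p+1}{p-1}-\frac n2>0 .$$

Set $\ell(\gamma)=\int_\gamma V^{1/2}$, $\ell=\ell(\Gamma)$, $\lambda_*=\lambda_0\ell^2/\pi^2$, and

$$\operatorname{gap}(\varepsilon)=\min_{j\in\mathbb N}|\varepsilon^2j^2-\lambda_*|,\qquad W_{\varepsilon,\gamma}=V^{\frac1{p-1}}\,w\big(\sqrt V\operatorname{dist}(\cdot,\gamma)/\varepsilon\big).$$

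Solutions $u_\varepsilon$ *concentrate on* $\Gamma$ if there are arcs $\Gamma_\varepsilon\to\Gamma$ in $C^\infty$ with

$$\|u_\varepsilon-W_{\varepsilon,\Gamma_\varepsilon}\|_\infty\to0,\qquad u_\varepsilon\le Ce^{-c\operatorname{dist}(\cdot,\Gamma_\varepsilon)/\varepsilon}.$$

They are *centred* if one can take $\Gamma_\varepsilon=\Gamma$.

### Previous results

Ambrosetti, Malchiodi and Ni [AMN, p. 327] conjectured that concentration occurs, along some sequence $\varepsilon_j\to0$, on every nondegenerate stationary submanifold meeting $\partial\Omega$ orthogonally.

Wei, Xu and Yang [WXY] obtained centred solutions for $d=2$, $\rho\equiv 1$ and $\operatorname{gap}(\varepsilon)\ge c\varepsilon$. Clustered planar layers were constructed in [WY2]. For $V\equiv1$, segments in dimensions two and three are treated in [WY1, AY], and surfaces in dimension three in [GY]. Chains of spikes along segments, which have a different profile, are constructed in [AMW].

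For closed submanifolds the analogous conjecture was proved in [DKW] for planar curves and in [MSY] in general, again for nonresonant $\varepsilon$. The 2026 papers [DWY] on mass-constrained problems also assume a gap condition.

I know of no result for arcs with general $V$ when $d\ge3$. Nor do I know of one that produces these layers at resonant $\varepsilon$ without symmetry, even when $d=2$ and $V\equiv1$.

### New results

Let $g=V\,dx^2$, with arclength element $dl$, and let $m=\rho V^{\sigma-1/2}$. Then $\mathcal J(\gamma)=\int_\gamma m\,dl$.

Dancer's solutions [D] of $\Delta u-u+u^p=0$ in $\mathbb R^n\times\mathbb R$ are periodic in the last variable and bifurcate from $w$. Near $w$ they are labelled by an action $\iota\ge0$ (see §2). Their frequency $\omega(\iota)=\omega_0+\omega_1\iota+\cdots$ is analytic and depends only on $n$ and $p$. Put

$$E_0=\frac1n\int|\nabla w|^2,\qquad h(\iota)=E_0-\int_0^\iota\omega,\qquad \mathcal J_I(\gamma)=\int_\gamma m\,h(I/m)\,dl .$$

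Since $\mathcal J_0=E_0\mathcal J$, the arc $\Gamma$ continues to a smooth family $\Gamma_I$ of critical arcs of $\mathcal J_I$, for small $I\ge0$. Define the *phase* and the *twist* by

$$\Phi(I)=\int_{\Gamma_I}\omega(I/m)\,dl,\qquad \tau=\Phi'(0).$$

Let $Y$ be the normal field along $\Gamma$ with $\mathcal J''(Y,\cdot)=\ell'(\cdot)$, where primes denote variations at $\Gamma$. From $\mathcal J_I=E_0\mathcal J-\omega_0I\,\ell(\cdot)+O(I^2)$ we get $\partial_I\Gamma_I|_{I=0}=\omega_0Y/E_0$. Hence

$$\tau=\omega_1\int_\Gamma\frac{dl}m+\frac{\lambda_0}{E_0}\,\ell'(Y). \tag{1.2}$$

**Theorem 1.** *In every dimension $d\ge2$ the following hold.*

**(a)** *Along any set of $\varepsilon\to0$ with $\operatorname{gap}(\varepsilon)/\varepsilon^2\to\infty$, problem (1.1) has solutions concentrating on $\Gamma$. If $\operatorname{gap}(\varepsilon)/\varepsilon^{3/2}\to\infty$, they can be taken centred.*

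**(b)** *If $\tau\neq0$, centred solutions exist for **every** small $\varepsilon$, and $\|u_\varepsilon-W_{\varepsilon,\Gamma}\|_\infty\le C\varepsilon^{1/3}$.*

**(c)** *If $\Phi$ is not constant on any interval $[0,I_1]$, solutions concentrating on $\Gamma$ exist for every small $\varepsilon$. Moreover, for each neighbourhood of $\Gamma$ and all small $\varepsilon$, there are at least $c/\varepsilon$ solutions that are exponentially small outside it.*

The next theorem shows when the hypotheses of (b) and (c) hold.

**Theorem 2.** **(a)** *Suppose $\nabla^\perp m\not\equiv0$ along $\Gamma$. Then the open condition $\tau\ne0$ can be achieved by an arbitrarily $C^\infty$-small change of $V$ that preserves $V$ and $\nabla V$ on $\Gamma$.*

**(b)** *Suppose $\nabla^\perp m\equiv0$ along $\Gamma$, as when $V$ and $\rho$ are constant. If $d=2$, then $\tau<0$. If $d=2$ or $p<\frac{d+2}{d-2}$, centred solutions exist for every small $\varepsilon$.*

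**Corollary 3.** *Let $\overline\Omega\subset\{x_1>0\}$ and $k\ge2$. Rotate $\Omega,V,\Gamma$ by writing $x_1=|x'|$ with $x'\in\mathbb R^k$. If the resulting $k$-dimensional manifold $S^{k-1}\times\Gamma$, of codimension $n$, is stationary and nondegenerate, then the conjecture of [AMN] holds for it.*

This is Theorem 1 with $\rho=x_1^{k-1}$.

Two cases are not settled here: nonsymmetric submanifolds of dimension at least two, and the values of $\varepsilon$ excluded in Theorem 1(a) when $\Phi$ is constant near $0$.

### Method

We allow the resonant mode to have finite amplitude. The approximate solutions are slowly modulated Dancer solutions, in the spirit of Whitham's theory [Wh]. The linear resonance $\sin(\omega_0\ell/\varepsilon)=0$ is then replaced by $\sin(\Phi(I)/\varepsilon)=0$, and a degree argument lets $I$ adjust.

Expansions to arbitrary order were used for resonant problems in [MM]. A length functional modified by a conserved quantity appears, for complex solutions, in [MMM].

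## 2. Preliminaries

### Normalisation and coordinates

Write the unknown as $V^{1/(p-1)}u$ and put $f(u)=u_+^p$. Problem (1.1) becomes

$$S(u):=\varepsilon^2Pu-u+f(u)=0\ \text{ in }\Omega,\qquad Bu:=\varepsilon(\partial_\nu+b)u=0\ \text{ on }\partial\Omega. \tag{2.1}$$

Here $P=\Delta_m+c_0$ and $\Delta_m=m^{-1}\operatorname{div}_g(m\nabla_g\,\cdot)$. The functions $b,c_0$ are smooth, and $\nu$ is the inward $g$-unit normal. Nonzero solutions are positive, by the maximum principle in the original variables. From now on, geometric quantities refer to $g$.

We use modified Fermi coordinates as in [WXY]. In Fermi coordinates $(\tilde s,y)$ along an extension of $\Gamma$, the boundary consists of graphs $\tilde s=\varphi_0(y)$ and $\tilde s=\ell+\varphi_1(y)$, with $\varphi_j=O(|y|^2)$. Put

$$s=\ell\,(\tilde s-\varphi_0)/(\ell+\varphi_1-\varphi_0).$$

A tube around $\Gamma$ then becomes $[0,\ell]\times\{|y|\text{ small}\}$, with $g_{ij}(s,0)=\delta_{ij}$. It meets $\partial\Omega$ in the faces $\Sigma_0=\{s=0\}$ and $\Sigma_1=\{s=\ell\}$. The coordinate index $0$ refers to $s$. After shrinking the tube, we extend $s$ to a smooth function $\overline\Omega\to[0,\ell]$.

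### The ground state

We use the following standard facts; uniqueness is due to Kwong [K].

- The solution $w$ is unique, and $w\asymp(1+|X|)^{(1-n)/2}e^{-|X|}$.
- The only positive eigenvalue of $L$ is $\lambda_0$. It is simple, with radial eigenfunction $0<Z\le Cw$.
- The kernel of $L$ is spanned by $Z_i=\partial_iw$, $1\le i\le n$.
- With $Z_0=Z$, we have $L\le-\nu_0^2$ on $\{Z_0,\dots,Z_n\}^\perp$ for some $\nu_0\in(0,1)$.

### Dancer's solutions

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Lemma 2.1.** *For small real $a$ there are solutions $U_a\ge w/2$ of*

$$\omega^2U_{\vartheta\vartheta}+\Delta_XU-U+U^p=0\quad\text{on }\mathbb R^n\times\mathbb T, \tag{2.2}$$

*radial in $X$ and even in $\vartheta$, with $U_a=w+aZ\cos\vartheta+O(a^2w)$. The frequency $\omega$ is analytic in $a^2$ and equals $\omega_0$ at $a=0$. Every derivative of $U_a$ in $(a,X,\vartheta)$ is $O(w)$.*

*Proof.* Let $\mathcal X$ be the space of continuous functions with these symmetries and finite norm $\sup|U|/w$. For $p'>1$, the asymptotics of $w$ give $(1-\Delta)^{-1}w^{p'}\le Cw$. Hence

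$$R_\omega=\int_0^\infty e^{-t}e^{t\Delta_X}e^{t\omega^2\partial_\vartheta^2}\,dt$$

maps symmetric functions of size $O(w^{p'})$ boundedly into $\mathcal X$, holomorphically in $\omega$ near $\omega_0$. So $\mathcal F(U,\omega)=U-R_\omega U^p$ is analytic on $\{\inf U/w>0\}$.

The operator $\phi\mapsto R_\omega(U^{p-1}\phi)$ is compact. Indeed, the tail of $U^{p-1}\phi$ is small relative to $w^{p'}$ for $p'<p$. For the compactly supported part, use local elliptic estimates and comparison with $w$ outside a ball.

By Fourier expansion, the kernel of $\partial_U\mathcal F(w,\omega_0)$ is spanned by $Z\cos\vartheta$. Transversality holds because the eigenvalue $\lambda_0-\omega^2$ crosses zero with nonzero speed. The analytic Crandall–Rabinowitz theorem [BT] gives the branch. It also shows that every solution near $(w,\omega_0)$ with $U\ne w$ lies on it.

Take $a$ to be the coefficient of $Z\cos\vartheta$. Then $U_{-a}(\vartheta)=U_a(\vartheta+\pi)$, so $\omega$ is even in $a$. Interior estimates give the derivative bounds. ∎

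Let $\langle\cdot\rangle$ denote integration in $X$ and averaging in $\vartheta$. For $U=U_a$ put

$$\iota=\omega\langle U_\vartheta^2\rangle,\qquad \mathcal E=\Big\langle\tfrac12\big(|\nabla_XU|^2+\omega^2U_\vartheta^2+U^2\big)-\tfrac{U^{p+1}}{p+1}\Big\rangle .$$

The action $\iota$ is an analytic function of $a^2$ with positive derivative, so $\omega$ is analytic in $\iota$. Pohozaev's identity in $X$ and radial symmetry give

$$\langle\partial_iU\,\partial_jU\rangle=\mathcal E\,\delta_{ij},\qquad\langle U_\vartheta\,\partial_iU\rangle=0. \tag{2.3}$$

Since $U_a$ is a critical point of the energy at fixed $\omega$, we have $d\mathcal E=\iota\,d\omega$. Therefore

$$\mathcal E-\omega\iota=h(\iota). \tag{2.4}$$

## 3. Approximate solutions

### The formal series

Let $\mathbf s=(s,q,v,a)\in[0,\ell]\times\mathbb R^n\times\mathbb R^n\times\mathbb R$, with $|(q,v,a)|\le r_0$ small. Freeze $g$ at $(s,q)$, and let $e$ be the unit vector along $(1,v)$. Define $\alpha(\mathbf s)\in\mathbb R^n$ and a positive symmetric matrix $A(\mathbf s)$ by

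$$\alpha\cdot X=g\big((0,X),e\big),\qquad |AX|^2=|(0,X)|_g^2-(\alpha\cdot X)^2 .$$

Thus $\alpha=0$ exactly when $e$ is orthogonal to the slice $\{s=\text{const}\}$. At $q=v=0$ we have $\alpha=0$ and $A=\partial_v\alpha=\mathrm{Id}$. Set

$$\mathcal U_0(\mathbf s,X,\vartheta)=U_a(AX,\vartheta+\omega\,\alpha\cdot X),\qquad H_0(\mathbf s)=\omega\,|(1,v)|_g .$$

Then $(t,y)\mapsto\mathcal U_0(\mathbf s,y-tv,\vartheta+H_0t)$ is a Dancer solution with axis $e$ for the frozen metric.

We look for $u=\mathcal U(\mathbf s(s),X,\theta(s))$, where $X=(y-q(s))/\varepsilon$ and

$$q'=v,\qquad v'=F,\qquad a'=G,\qquad \varepsilon\theta'=H. \tag{3.1}$$

Here $\mathcal U=\sum\varepsilon^j\mathcal U_j(\mathbf s,X,\vartheta)$ and $F=\sum\varepsilon^jF_j(\mathbf s)$ are formal series, and likewise $G$ and $H$. The derivatives $\varepsilon\partial_s$ and $\varepsilon\partial_{y_i}$ act as

$$D_0=\varepsilon(\partial_s+v\cdot\partial_q+F\cdot\partial_v+G\partial_a)-v\cdot\nabla_X+H\partial_\vartheta,\qquad D_i=\partial_{X_i}.$$

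Write $P=g^{ij}\partial_i\partial_j+c^i\partial_i+c_0$, and evaluate its coefficients at $(s,q+\varepsilon X)$. The equation becomes

$$g^{ij}D_iD_j\,\mathcal U+\varepsilon c^iD_i\,\mathcal U+\varepsilon^2c_0\,\mathcal U-\mathcal U+f(\mathcal U)=0. \tag{3.2}$$

Let $\mathcal D$ be the class of smooth functions of $(\mathbf s,X,\vartheta)$ all of whose derivatives are $O(e^{-\kappa|AX|})$ for every $\kappa<1$. For small $r_0$ such functions are $O(e^{-|X|/2})$.

**Lemma 3.1.** *Equation (3.2) has a formal solution with the above $\mathcal U_0,H_0$, with $\mathcal U_j\in\mathcal D$ and with smooth $F_j,G_j,H_j$, such that:*

1. *At $a=0$, each $\mathcal U_j$ is independent of $\vartheta$ and each $G_j$ vanishes.*
2. *$\mathcal U_j(\mathbf s,-X,-\vartheta)=(-1)^j\,\mathcal U_j(\mathbf s,X,\vartheta)$, and $F,G,H$ are even in $\varepsilon$.*

*Proof.* The equation holds at order $0$. Let $D^0=-v\cdot\nabla_X+H_0\partial_\vartheta$, and let $\mathcal L_{\mathbf s}$ be the linearisation at $\mathcal U_0$ of the order-$0$ equation. In the variables $(AX,\vartheta+\omega\alpha\cdot X)$ it is the linearisation of (2.2). For $\partial\in\{\partial_{v_i},\partial_a,\partial_\vartheta\}$ put

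$$R[\partial]=g^{00}(D^0\partial+\partial D^0)\,\mathcal U_0+2\sum_{i\ge1}g^{0i}\partial_{X_i}\partial\,\mathcal U_0 ,$$

with $g$ evaluated at $(s,q)$. At order $j\ge1$, equation (3.2) reads

$$\mathcal L_{\mathbf s}\,\mathcal U_j+\sum_iF_{j-1}^iR[\partial_{v_i}]+G_{j-1}R[\partial_a]+(aH_j)\,\frac{R[\partial_\vartheta]}a=\Psi_j, \tag{3.3}$$

where $\Psi_j$ depends only on terms found at earlier orders. We have $\Psi_j\in\mathcal D$. Indeed, $\mathcal U_0\asymp w(AX)$, so the products $\mathcal U_0^{p-k}\mathcal U_{j_1}\cdots\mathcal U_{j_k}$ lie in $\mathcal D$. Also $R[\partial_\vartheta]/a\in\mathcal D$, because $R[\partial_\vartheta]$ vanishes at $a=0$.

At $q=v=a=0$ we have $\mathcal L_{\mathbf s}=L+\lambda_0\partial_\vartheta^2$, and

$$R[\partial_{v_i}]=-Z_i,\qquad R[\partial_a]=-2\omega_0Z\sin\vartheta,\qquad R[\partial_\vartheta]/a=-2\omega_0Z\cos\vartheta .$$

These functions form a basis of $\mathcal K=\ker(L+\lambda_0\partial_\vartheta^2)$. So the left side of (3.3), as a map of $(\mathcal U_j,F_{j-1},G_{j-1},aH_j)$, is an isomorphism

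$$(H^2\cap\mathcal K^\perp)\times\mathbb R^{n+2}\to L^2(\mathbb R^n\times\mathbb T).$$

This remains true for $|(q,v,a)|\le r_0$, with $r_0$ independent of $j$. Thus (3.3) has a unique solution with $\mathcal U_j\perp\mathcal K$, and it is smooth in $\mathbf s$. Elliptic regularity and the barriers $e^{-\kappa|AX|}$, applied successively to (3.3) and its derivatives, give $\mathcal U_j\in\mathcal D$.

If property 1 holds at earlier orders, then $\Psi_j$ is independent of $\vartheta$ at $a=0$. There $\mathcal L_{\mathbf s}$ commutes with averaging in $\vartheta$, and $R[\partial_{v_i}]$ is independent of $\vartheta$. The other two coefficient functions have mean zero. Averaging (3.3) and using uniqueness, we find that $\mathcal U_j$ is independent of $\vartheta$ and that the last two unknowns vanish. This proves property 1, and it shows that $H_j$ is smooth at $a=0$.

Finally, the substitution $(\varepsilon,X,\vartheta)\to(-\varepsilon,-X,-\vartheta)$ reverses the sign of each $D_i$. It therefore preserves (3.2). It also preserves $\mathcal U_0$, $H_0$ and $\mathcal K$. Uniqueness gives property 2. ∎

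### Truncation

Put $\varrho=\min(1,p-1)$ and fix an integer $N>2+2/\varrho$. Truncate all the series at order $N$. Multiply the truncated $\mathcal U$ by $\chi(X)=\chi_0(\varepsilon^{1/2}|X|)$, where $\chi_0$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. From now on $\mathcal U,F,G,H$ denote these functions.

Let $\mathcal R$ be the resulting left side of (3.2). We write $O_*(\delta)$ for a quantity bounded by $C\delta e^{-|X|/4}$. We claim that

$$\mathcal R,\quad \nabla_{\mathbf s,X,\vartheta}\mathcal R,\quad a^{-1}\partial_\vartheta\mathcal R\quad\text{are}\quad O_*(\varepsilon^N). \tag{3.4}$$

In the *outer region* $|X|\ge4N\log(1/\varepsilon)$, every term is $O(e^{-|X|/2})$, because $f\in C^1$ and $\partial_\vartheta\mathcal U$ is divisible by $a$. In the complementary *inner region*, $\chi=1$, and taking $\kappa$ near $1$ gives $\sum_{1\le j\le N}\varepsilon^j|\mathcal U_j|\le\mathcal U_0/2$. Taylor's formula in $\varepsilon$ then bounds $\mathcal R$ and its first two derivatives. Since $\partial_\vartheta\mathcal R=0$ at $a=0$, the claim follows.

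### The limiting slow system

**Lemma 3.2.** *Along each solution of the first three equations in (3.1) with $\varepsilon=0$, the quantity $I=m\,\iota(a)$ is constant. The graph $\gamma$ of $q$ solves the Euler–Lagrange equation of $\mathcal J_I$.*

*Proof.* Let $u$ be the approximate solution with the same initial data and $\varepsilon>0$. Put $\Lambda=\frac12(\varepsilon^2|\nabla u|^2+u^2)-u_+^{p+1}/(p+1)$. For a compactly supported vector field $\Xi$, integration by parts gives

$$\int\Big[\Lambda\operatorname{div}(m\Xi)-\varepsilon^2m\,g(\nabla_{\nabla u}\Xi,\nabla u)\Big]=\int m\,\big(\varepsilon^2\Delta_mu-u+f(u)\big)\,\Xi u .$$

By (3.4), the right side is $O(\varepsilon^{n+1})$.

To leading order the volume element is $\varepsilon^n\,dl\,d(AX)$, and $\varepsilon\nabla u$ has normal component $\nabla_XU_a$ and tangential component $\omega\partial_\vartheta U_a$. Divide by $\varepsilon^n$ and let $\varepsilon\to0$. Since $\varepsilon\theta'\to H_0>0$, the oscillation in $\theta$ averages out. Using (2.3) and (2.4), we obtain

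$$\int_\gamma\big[\mathcal E\,\Xi m+m\,h(\iota)\,g(\nabla_e\Xi,e)\big]\,dl=0 .$$

That is, $\nabla_e(mh\,e)=(h-\iota h')\nabla m$. The tangential component says that $h'\,\frac d{dl}(m\iota)=0$, so $m\iota=I$ is constant. The right side then equals $\nabla\big(m\,h(I/m)\big)$, which gives the Euler–Lagrange equation. ∎

In particular $(q,v,a)\equiv0$ is a trajectory at $\varepsilon=0$. Parametrise the solutions of (3.1) with $a\ge0$ by

$$\zeta=(\xi,z)\in\mathbb R^{2n}\times\mathbb C,\qquad \xi=(q(0),v(0)),\qquad z=a(0)e^{i\theta(0)} .$$

We take $|\zeta|\le r$. First $r$ is chosen small, and then $\varepsilon<r$ is taken small. Constants $C$ in §§3–5 are independent of $r$, $\varepsilon$ and $\zeta$.

The trajectories exist on $[0,\ell]$ and satisfy $|(q,v,a)|+|q''|\le Cr$. Since $G=O(a)$, we have $a(s)\asymp a(0)$. Let $u_\zeta$ be the approximate solution, extended by zero. By Lemma 3.1(1), it depends continuously on $\zeta$, including at $z=0$.

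### The boundary error

For $\beta=(\beta^0,\beta^1)\in(\mathbb R^{n+1})^2$, let $[\beta]$ be the function on $\partial\Omega$ equal to $(-1)^j\sum_i\beta^j_i\chi Z_i(X)$ on $\Sigma_j$, and to zero elsewhere. Let $\alpha^j$ be the value of $\alpha$ at $s=j\ell$. Define $\mathbf e=(\mathbf e^0,\mathbf e^1)$ by

$$\mathbf e^j(\zeta)=-\big(\omega_0\,a\sin\theta,\ \alpha\big)\big|_{s=j\ell}.$$

**Lemma 3.3.** *We have $Bu_\zeta=[\mathbf e]+k^0+k^1$, where $k^j$ is supported in $\Sigma_j$ and*

$$k^j,\ \nabla_Xk^j=O_*(r|\mathbf e|+\varepsilon).$$

*The part of $k^j$ that is odd in $X$ is $O_*(r|\alpha^j|+\varepsilon|\mathbf e|+\varepsilon^2)$.*

*Proof.* On $\Sigma_j$ write $(-1)^jBu_\zeta=K_0+\varepsilon K_1+O_*(\varepsilon^2)$, with $K_0,K_1\in\mathcal D$. This expansion may be differentiated in $X$. Use $\alpha$ as a coordinate in place of $v$.

At $\alpha=0$ we have $K_0=\omega\,\partial_\vartheta U_a(AX,\theta)$. This is even in $X$ and vanishes when $a\sin\theta=0$. It therefore equals $a\sin\theta\,(-\omega_0Z+O_*(r))$. Moreover $\partial_\alpha K_0=-\nabla w+O_*(r)$.

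By Lemma 3.1(2), $K_1(-X,-\theta)=K_1(X,\theta)$. So the odd part of $K_1$ in $X$ equals $\frac12[K_1(X,\theta)-K_1(X,-\theta)]$. This vanishes when $\sin\theta=0$, and also when $a=0$ by Lemma 3.1(1). Hence it is $O_*(|a\sin\theta|)$. ∎

## 4. Linear theory

Put $t=s/\varepsilon$ and $T=\ell/\varepsilon$. On $\Omega$ and on $\partial\Omega$ we use the norms $\|\phi\|_0=\sup|\phi|$ and $\|\phi\|_1=\sup(|\phi|+\varepsilon|\nabla\phi|)$. Define

$$\mathbf L=\varepsilon^2P-1+f'(u_\zeta),\qquad \Pi_i\phi(t)=\int\phi\big(\varepsilon t,q(\varepsilon t)+\varepsilon X\big)\,\chi Z_i\,dX\quad(0\le i\le n).$$

Fix $0<\mu<\nu_0/2$ with $\mu\sup|\nabla s|\le1/2$. Given $\psi\in L^\infty(\Omega)$ and $k\in C^1(\partial\Omega)$, we seek $\phi\in W^{2,2d}(\Omega)$ and $\beta$ with

$$\mathbf L\phi=\psi\ \text{ in }\Omega,\qquad B\phi=k+[\beta]\ \text{ on }\partial\Omega. \tag{4.1}$$

**Lemma 4.1.** *For small $r$ and $\varepsilon$ the following hold.*

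**(i)** *Every solution satisfies $\|\phi\|_1+|\beta|\le C(\|\psi\|_0+\|k\|_1+\sup|\Pi\phi|)$.*

**(ii)** *Let $(W,t_*)$ be $(e^{-\mu t},0)$ or $(e^{\mu t},T)$. There is a unique solution with $\Pi\phi(t_*)=(\Pi\phi)'(t_*)=0$, and*

$$\|W\phi\|_1+\|W[\beta]\|_0\le C(\|W\psi\|_0+\|Wk\|_1).$$

*Proof.* Take $W=1$ in (i). In (ii) it suffices by symmetry to take $W=e^{-\mu t}$. Suppose an estimate fails along a sequence $r,\varepsilon\to0$. Normalise its left side to be $1$, so that its right side tends to $0$.

Choose arbitrary points $x_\varepsilon\in\overline\Omega$, and rescale $W(x_\varepsilon)\phi$ by $\varepsilon$ around $x_\varepsilon$. By local $W^{2,2d}$ estimates, a subsequence converges in $C^1_{\rm loc}$. We show that the limit $\phi_\infty$ is always zero. Then $\|W\phi\|_1\to0$, and the boundary condition gives $\|W[\beta]\|_0\to0$, a contradiction.

Suppose first that the rescaled distance from $x_\varepsilon$ to the graph of $q$ tends to infinity. Then $\Delta\phi_\infty=\phi_\infty$ in $\mathbb R^d$, or in a half-space with Neumann condition. Also $|\phi_\infty|\le Ce^{|x|/2}$. Hence $\phi_\infty=0$.

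Otherwise $(\partial_t^2+L)\phi_\infty=0$ on $\mathcal I\times\mathbb R^n$, where $\mathcal I$ is a line or a half-line. At an endpoint of $\mathcal I$, the derivative $\partial_t\phi_\infty$ lies in the span of the $Z_i$. The components $c_i=\int\phi_\infty Z_i\,dX$ solve $c_0''+\lambda_0c_0=0$ and $c_i''=0$ for $i\ge1$.

These components vanish. In (i) this follows from $\Pi\phi\to0$. In (ii), either $\mathcal I=[0,\infty)$ and their initial data vanish, or they are $O(e^{\mu t})$ as $t\to-\infty$.

It follows that $\partial_t\phi_\infty=0$ at any endpoint. After reflection we have a solution on $\mathbb R\times\mathbb R^n$ of size $O(e^{\mu|t|})$, orthogonal to all the $Z_i$. The identity $\phi_\infty=(1-\Delta)^{-1}(pw^{p-1}\phi_\infty)$ improves this bound to $O(e^{\mu|t|-c|X|})$. So $Q(t)=\|\phi_\infty(t,\cdot)\|_{L^2}^2$ satisfies

$$Q''\ge2\nu_0^2Q,\qquad Q=O(e^{2\mu|t|}).$$

Comparison with small multiples of $\cosh(\sqrt2\,\nu_0t)$ gives $Q=0$.

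For existence in (ii), note that the Robin problem has Fredholm index zero. We have added $2(n+1)$ unknowns and $2(n+1)$ conditions, so uniqueness implies existence. ∎

The next lemma replaces the exponential loss in (ii) by a polynomial one, with no condition on $\operatorname{gap}(\varepsilon)$.

**Lemma 4.2.** *For $k=0$ and $t_*=0$, the solution in Lemma 4.1(ii) satisfies $\|\phi\|_1+|\beta|\le C\varepsilon^{-2}\|\psi\|_0$.*

*Proof.* By continuity in $\zeta$ we may assume $z\ne0$. Fix $s_1=\varepsilon t_1\in[0,\ell]$, and regard $u_\zeta$ as a function of the values of $(q,v,a,\theta)$ at $s_1$. Differentiate with respect to these values:

$$J_0=\omega_0^{-1}\big(\sin\theta\,\partial_a+a^{-1}\cos\theta\,\partial_\theta\big)u_\zeta,\qquad J_i=\partial_{v_i}u_\zeta\quad(1\le i\le n).$$

Under $\partial_a$ and $\partial_{v_i}$, the variation of $\mathbf s(s)$ is $O(1)$, and the variations of $X$ and $\theta(s)$ are $O(\varepsilon^{-1})$. The derivative $\partial_\theta$ only shifts $\theta(s)$. So (3.4) and $a(s)\asymp a(s_1)$ give

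$$J_i,\ \varepsilon\nabla J_i=O_*(\varepsilon^{-1}),\qquad \mathbf LJ_i=O_*(\varepsilon^{N-1}).$$

Let $\mathbf n=\varepsilon g^{0j}\partial_j$. At $q=0$ and $\varepsilon=0$, to first order in $(v,a)$,

$$(u_\zeta,\mathbf nu_\zeta)=\big(w+aZ\cos\theta,\ -v\cdot\nabla w-\omega_0aZ\sin\theta\big).$$

Hence, on the slice $s=s_1$, we have $J_i=O_*(r)$ and $\mathbf nJ_i=-\chi Z_i+O_*(r)$ for $0\le i\le n$. Consider the Wronskians

$$\mathcal W_i(t)=\int_{s=\varepsilon t}(J_i\,\mathbf n\phi-\phi\,\mathbf nJ_i)\,m\sqrt{\det g}\,dX .$$

They satisfy $\mathcal W_i(t_1)=m(s_1,0)\,\Pi_i\phi(t_1)+O(r\|\phi\|_1)$.

Lemma 4.1(ii) gives $|\phi|+\varepsilon|\nabla\phi|\le C\|\psi\|_0$ on $\Sigma_0$. So $|\mathcal W_i(0)|\le C\varepsilon^{-1}\|\psi\|_0$. Green's formula gives

$$|\mathcal W_i(t_1)-\mathcal W_i(0)|\le C\varepsilon^{-2}\|\psi\|_0+C\varepsilon^{N-2}\|\phi\|_0 .$$

Since $t_1$ is arbitrary, $\sup|\Pi\phi|\le C\varepsilon^{-2}\|\psi\|_0+Cr\|\phi\|_1$. Now apply Lemma 4.1(i) with $r$ small. ∎

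## 5. Reduction to finitely many equations

**Proposition 5.1.** *For $|\zeta|\le r$ there are $\hat u_\zeta$ and a continuous $\beta(\zeta)$ with $S(\hat u_\zeta)=0$, $B\hat u_\zeta=[\beta]$ and*

$$\|\hat u_\zeta-u_\zeta\|_0+|\beta-\mathbf e|\le C(r|\mathbf e|+\varepsilon). \tag{5.1}$$

*If $|\mathbf e|\le C_1\varepsilon$, then also*

$$|\beta_i^j-\mathbf e_i^j|\le Cr|\alpha^j|+C(C_1)\,\varepsilon^2\qquad(1\le i\le n,\ j=0,1). \tag{5.2}$$

*Proof.* Put $\mathcal N(u,\phi)=f(u+\phi)-f(u)-f'(u_\zeta)\phi$. For bounded arguments,

$$|\mathcal N(u,\phi)-\mathcal N(u,\tilde\phi)|\le C\big(|u-u_\zeta|+|\phi|+|\tilde\phi|\big)^\varrho\,|\phi-\tilde\phi|. \tag{5.3}$$

*Interior correction.* Using Lemma 4.2, solve

$$\mathbf L\phi=-S(u_\zeta)-\mathcal N(u_\zeta,\phi),\qquad B\phi=[\beta_{\rm int}]$$

by contraction in the ball $\|\phi\|_0\le C\varepsilon^{N-2}$. The Lipschitz constant is $C\varepsilon^{(N-2)\varrho-2}$, which tends to $0$. Thus $u^{(0)}=u_\zeta+\phi$ solves $S=0$, and $\|\phi\|_1+|\beta_{\rm int}|\le C\varepsilon^2$.

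*Boundary corrections.* For $j=0$ and then $j=1$, solve

$$\mathbf L\phi_j=-\mathcal N(u^{(j)},\phi_j),\qquad B\phi_j=-k^j+[\beta_{(j)}],$$

and put $u^{(j+1)}=u^{(j)}+\phi_j$. Use Lemma 4.1(ii) with the weights $W_0=e^{\mu t}$ and $W_1=e^{\mu(T-t)}$. These satisfy $W_j\ge1$, with equality on $\Sigma_j$. So (5.3) and Lemma 3.3 give a contraction, and

$$\|W_j\phi_j\|_1+\|W_j[\beta_{(j)}]\|_0\le C(r|\mathbf e|+\varepsilon). \tag{5.4}$$

Set $\hat u_\zeta=u^{(2)}$ and $\beta=\mathbf e+\beta_{\rm int}+\beta_{(0)}+\beta_{(1)}$. This gives (5.1). For fixed $\varepsilon$ the contractions are uniform and continuous in $\zeta$, so $\beta$ is continuous.

*Proof of (5.2).* We treat $j=0$; the other end is symmetric. The contributions of $\beta_{\rm int}$ and $\beta_{(1)}$ at $\Sigma_0$ are $O(\varepsilon^2)$, so only $\beta_{(0)}$ matters. By (5.4), $|\phi_0|+\varepsilon|\nabla\phi_0|\le C\varepsilon e^{-\mu t}$.

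Let $J=-\varepsilon\,\partial u_\zeta/\partial q_i(0)$. Then $|J|+\varepsilon|\nabla J|\le C_\kappa e^{-\kappa|AX|}$ for every $\kappa<1$, and $\mathbf LJ=O_*(\varepsilon^N)$. Since $|\mathbf e|\le C_1\varepsilon$, on $\Sigma_0$ we have

$$J=\partial_{X_i}\big[U_a(AX,\theta)\big]+O_*(\varepsilon),\qquad BJ=\partial_{X_i}(Bu_\zeta)+O_*(\varepsilon)=O_*(\varepsilon).$$

Next we claim that

$$|J\,\mathcal N(u^{(0)},\phi_0)|\le C\varepsilon^2e^{-\mu t-c|X|}.$$

For $p\ge2$ this follows from (5.3). It also follows from (5.3) in the outer region, where $J=O_*(\varepsilon^N)$. For $p<2$ in the inner region, use $u_\zeta\ge\mathcal U_0/2$, take $\kappa>2-p$, and apply

$$|f'(u+x)-f'(u)|\le p\,u^{p-2}|x|\qquad(u>0,\ x\in\mathbb R).$$

Now apply Green's formula to $J$ and $\phi_0$. The terms on $\Sigma_1$ are exponentially small, and $B\phi_0=O(\varepsilon)$ on $\Sigma_0$. We obtain

$$\int\partial_{X_i}\big[U_a(AX,\theta)\big]\Big(-k^0+\sum_{l=0}^n\beta^0_{(0),l}\,\chi Z_l\Big)\,dX=O(\varepsilon^2).$$

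The first factor is odd in $X$ and equals $Z_i+O_*(r)$. So only the odd part of $k^0$ and the terms with $l\ge1$ contribute. The matrix of the latter is $\|Z_1\|_2^2\,\mathrm{Id}+O(r)$. The last assertion of Lemma 3.3 now gives (5.2). ∎

## 6. Solving the reduced equations

Consider the shooting map $(\xi,a(0))\mapsto(\alpha^0,\alpha^1)$. The natural boundary condition for $\mathcal J_I$ is $\alpha=0$. By Lemma 3.2, the kernel of the $\xi$-differential $M$ of this map at $\varepsilon=0$, $\zeta=0$ corresponds to the kernel of $\mathcal J''$. So $M$ is invertible.

Write $a=a(0)=|z|$. For small $a$ the shooting map has a unique small zero $\xi_\varepsilon(a)$, and

$$|(\alpha^0,\alpha^1)|\asymp|\xi-\xi_\varepsilon(a)|.$$

At $\varepsilon=0$ this zero gives the arc $\Gamma_{I(a)}$, where $I(a)=m(0,q(0))\,\iota(a)$. The function $I(a)$ is smooth in $a^2$, with positive derivative. We call it the *action*.

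Because $F,G,H$ are even in $\varepsilon$, we have $\xi_\varepsilon=\xi_0+O(\varepsilon^2)$. For the same reason,

$$\Theta:=\theta(\ell)-\theta(0)=\frac{\Phi(I(a))}\varepsilon+O(\varepsilon)\qquad\text{whenever }\xi-\xi_\varepsilon(a)=O(\varepsilon^2). \tag{6.1}$$

**Proposition 6.1.** *There are $I_0,C_*>0$ such that the following holds for all small $\varepsilon$. Call $I_*\in(0,I_0]$ admissible if*

$$\sqrt{I_*}\;\big|\sin(\Phi(I_*)/\varepsilon)\big|>C_*\varepsilon .$$

1. *If $I_*$ is admissible, (1.1) has a solution with action in $[0,I_*)$.*
2. *If the sine has opposite signs at two admissible values, there is a solution with action between them.*
3. *A solution so obtained, with action $I$, satisfies*
$$\|u-W_{\varepsilon,\Gamma_I}\|_\infty\le C(\sqrt I+\varepsilon),\qquad u\le Ce^{-c\operatorname{dist}(\cdot,\Gamma_I)/\varepsilon}.$$
4. *Solutions whose actions differ by more than $C\varepsilon$ are distinct.*

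*Proof.* Let $I(a_*)=I_*$, and put

$$\mathcal O=\{\zeta:\ |z|<a_*,\ |\xi-\xi_\varepsilon(|z|)|<\varepsilon\}.$$

For small $I_0$ its closure lies in $\{|\zeta|\le r\}$.

Consider a zero in $\overline{\mathcal O}$ of $\mathbf e+\lambda(\beta-\mathbf e)$, with $0\le\lambda\le1$. Since $r$ is small, (5.1) gives $|\mathbf e|\le C\varepsilon$. Then (5.2) gives $\alpha^j=O(\varepsilon^2)$. Hence $\xi-\xi_\varepsilon(a)=O(\varepsilon^2)$, and (6.1) applies. Moreover,

$$a|\sin\Theta|\le a|\sin\theta(0)|+a|\sin\theta(\ell)|\le C|\mathbf e|\le C\varepsilon .$$

For large $C_*$, admissibility therefore rules out zeros on $\partial\mathcal O$. So $\deg(\beta,\mathcal O,0)=\deg(\mathbf e,\mathcal O,0)$.

We compute the latter degree. The components $(\alpha^0,\alpha^1)$ vanish only on the graph $\xi=\xi_\varepsilon(|z|)$. Linear homotopies replace them by $M(\xi-\xi_\varepsilon(|z|))$, and replace the other two components by their values on that graph. Up to a common sign and positive factors, those two components are

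$$z\mapsto\big(\operatorname{Im}z,\ \operatorname{Im}(ze^{i\Theta})\big).$$

On the circle $|z|=a_*$, the phase $\Theta$ is constant. There the map agrees with a linear map of determinant $-\sin\Theta$. By (6.1) and admissibility,

$$\deg(\beta,\mathcal O,0)=\pm\operatorname{sgn}\sin(\Phi(I_*)/\varepsilon),$$

with the sign $\pm$ independent of $I_*$. A zero of $\beta$ gives a solution of (2.1). This proves 1, and additivity of the degree proves 2.

At a zero of $\beta$, the graph of $q$ is $O(\varepsilon^2)$-close to $\Gamma_I$. Also

$$\hat u_\zeta=\chi\,\mathcal U_0+O(\varepsilon)=w\big(\operatorname{dist}_g(\cdot,\Gamma_I)/\varepsilon\big)+O(a+\varepsilon).$$

This gives the first estimate in 3.

For the second estimate, return to the original variables. For a fixed large $R$, we have $u^{p-1}\le V/2$ outside the $R\varepsilon$-neighbourhood of $\Gamma_I$. Test (1.1) with $\rho\,u\,e^{-2c|x-x_0|/\varepsilon}$, with $c$ small. This gives

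$$\varepsilon^{-d}\int u^2e^{-2c|x-x_0|/\varepsilon}\le Ce^{-c\operatorname{dist}(x_0,\Gamma_I)/\varepsilon}.$$

Local elliptic estimates then give the pointwise bound.

For 4, consider the part of the tube where $0\le t\le4\pi/\omega_0$. There $\hat u_\zeta=U_a(AX,\theta)+O(\varepsilon)$, and $\theta$ covers a full period. So the maximum of the solution on this set is $\max U_a+O(\varepsilon)$. For small $a\ge0$ we have $\max U_a=U_a(0,0)$. This is because $U_a$ is radial, $w$ has a nondegenerate maximum, and $\partial_\vartheta U_a(0,\vartheta)=-a\sin\vartheta\,(Z(0)+O(a))$. Since $\partial_aU_a(0,0)\ge Z(0)/2$, the solution determines $a$, and hence $I$, up to $O(\varepsilon)$. ∎

### Proof of Theorem 1

The arc $\Gamma_I$ is $O(I)$-close to $\Gamma$. So a solution of action $I$ satisfies

$$\|u-W_{\varepsilon,\Gamma}\|_\infty\le C(\sqrt I+\varepsilon+I/\varepsilon). \tag{6.2}$$

The solutions therefore concentrate on $\Gamma$ if $I\to0$, and they are centred if $I=o(\varepsilon)$.

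**(b)** Let $K$ be a large constant, and compare $I=K\varepsilon^{4/3}$ with $I=2K\varepsilon^{4/3}$. The two values of $\Phi(I)/\varepsilon$ differ by $\tau K\varepsilon^{1/3}(1+o(1))$, which tends to $0$. So at one of them $|\sin(\Phi/\varepsilon)|\ge|\tau|K\varepsilon^{1/3}/3$. That value is admissible once $|\tau|K^{3/2}>3C_*$. Now apply Proposition 6.1 and (6.2).

**(c)** Every interval $(0,I_1)$ contains a closed interval on which $\Phi'\ne0$. For small $\varepsilon$, that interval contains at least $c/\varepsilon$ points, spaced at distances comparable to $\varepsilon$, at which $\sin(\Phi/\varepsilon)$ is alternately $1$ and $-1$. These points are admissible. Parts 2–4 of Proposition 6.1 give the multiplicity statement. Letting $I_1\to0$ slowly with $\varepsilon$ gives concentration on $\Gamma$.

**(a)** Put $\delta=|\sin(\omega_0\ell/\varepsilon)|$. Then $\operatorname{gap}(\varepsilon)\asymp\varepsilon\delta$, and $\Phi(0)=\omega_0\ell$. Set $I_*=(4C_*\varepsilon/\delta)^2$.

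Suppose $\delta/\varepsilon\to\infty$. Either (c) applies or $\Phi$ is constant near $0$. In the second case $I_*\to0$, and $I_*$ is admissible.

Suppose $\delta/\varepsilon^{1/2}\to\infty$. Either (b) applies or $\tau=0$. In the second case $I_*=o(\varepsilon)$, and

$$|\Phi(I_*)-\Phi(0)|/\varepsilon\le CI_*^2/\varepsilon\le\delta/2 .$$

So $I_*$ is admissible, and the solutions are centred. ∎

## 7. Proof of Theorem 2

The geodesic curvature of $\Gamma$ in the metric $g$ is $\nabla^\perp\log m$. Hence $Y=0$ exactly when $\nabla^\perp m\equiv0$.

**(a)** Replace $V$ by $Ve^{\lambda\varphi}$, where $\varphi$ is smooth and equals $|y|^2$ near $\Gamma$. This preserves stationarity, $\ell'$ and $\int_\Gamma m^{-1}dl$. It adds $2\sigma\lambda\int_\Gamma m\,|\cdot|^2\,dl$ to $\mathcal J''$. By (1.2),

$$\frac{d\tau}{d\lambda}\Big|_{\lambda=0}=-\frac{2\sigma\lambda_0}{E_0}\int_\Gamma m|Y|^2\,dl<0 .$$

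So $\tau\ne0$ for all small $\lambda\ne0$.

**(b)** Here $\Gamma_I=\Gamma$, and $\Phi(I)=\int_\Gamma\omega(I/m)\,dl$. Suppose $\omega$ is not constant, and let $\omega_j\iota^j$ be the first nonzero term of $\omega-\omega_0$. Then $\Phi(I)-\Phi(0)\sim\omega_jI^j\int_\Gamma m^{-j}dl$. So Theorem 1(c) applies, and its solutions are centred because $\Gamma_I=\Gamma$. The following two lemmas complete the proof. The planar bifurcation is also studied in [ABIK]; we give a direct computation of its direction.

**Lemma 7.1.** *If $n=1$, then $\omega_1<0$.*

*Proof.* We have $4\lambda_0=(p-1)(p+3)$, and we may take $Z=w^{(p+1)/2}$. Put $\psi=f''(w)Z^2=p(p-1)w^{2p-1}$, and write $\omega^2=\lambda_0+c_2a^2+\cdots$. Expanding (2.2) to third order gives

$$8c_2\int Z^2=-2\int\psi L^{-1}\psi+\int\psi(4\lambda_0-L)^{-1}\psi+\int f'''(w)Z^4 ,$$

with $L^{-1}$ taken on even functions. One computes

$$Lw=(p-1)w^p,\qquad Lw^p=(p^2-1)w^p-\tfrac2{p+1}\psi .$$

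Hence $L^{-1}\psi=\frac{p+1}2\big((p+1)w-w^p\big)$. Also $(4\lambda_0-L)w^p\ge\frac2{p+1}\psi$, so the maximum principle gives $(4\lambda_0-L)^{-1}\psi\le\frac{p+1}2w^p$.

Let $M_0=\int w^{3p-1}$. The identity $\int(w^{2p})''=0$ gives $(p+1)\int w^{2p}=\frac{5p-1}{2p}M_0$. Therefore

$$8c_2\int Z^2\le\frac{(p-1)M_0}2\Big[-(p+1)(3p-1)+p(p+1)+2p(p-2)\Big]=-\frac{(p-1)(5p-1)}2M_0<0 .\qquad∎$$

**Lemma 7.2.** *If $d\ge3$ and $p<\frac{d+2}{d-2}$, then $\omega$ is not constant.*

*Proof.* Suppose $\omega\equiv\omega_0$. Let $\mathcal S$ be the zero set of $\mathcal F(\cdot,\omega_0)$ from Lemma 2.1. Let $\mathcal S_-\subset\mathcal S$ consist of the solutions with $U_\vartheta\le0$ on $\{0<\vartheta<\pi\}$ and $U_{X_1}\le0$ on $\{X_1>0\}$.

*Local structure.* At $U\in\mathcal S_-$, zero is the principal Dirichlet eigenvalue of the linearised operator on each of these two regions. The eigenfunctions are $U_\vartheta$ and $U_{X_1}$. By uniqueness of $w$, the first vanishes only for $U=w$, and there we use $Z\sin\vartheta$ instead.

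Principal eigenvalues are simple and isolated. So for nearby elements of $\mathcal S$, each of the two derivatives is zero or has a strict sign. It follows that $\mathcal S_-\setminus\{w\}$ is open in $\mathcal S$. Near $w$, the set $\mathcal S_-$ is the half-arc $\{U_a:a\ge0\}$.

*Compactness.* The equation $\Delta u+u^p=0$ has no positive solution in $\mathbb R^d$ [GS]. Blow-up at a maximum point therefore bounds $\mathcal S_-$ in $L^\infty$. So any sequence $U_j\in\mathcal S_-$ has a subsequence converging locally smoothly to a solution $U$. This limit is nonincreasing in $|X|$ and has $U(0,0)\ge1$.

Let $\bar U(\vartheta)$ be the limit of $U$ as $|X|\to\infty$. The $U_j$ are stable on $\{X_1>0\}$, so $\bar U$ is a stable solution of (2.2). Testing with $\bar U$ times a wide cutoff gives $(1-p)\int\bar U^{p+1}d\vartheta\ge0$. Hence $\bar U=0$.

Monotonicity and barriers now give $U_j\le C_\kappa e^{-\kappa|X|}$ for all $\kappa<1$. Thus $U_j=R_{\omega_0}U_j^p\to U$ in $\mathcal X$, and $U=R_{\omega_0}U^p\ge cw$. So $\mathcal S_-$ is compact.

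*Parity.* The map $\mathcal F(\cdot,\omega_0)$ is Fredholm. Choose a finite-dimensional subspace of $\mathcal X$ transversal to it along $\mathcal S_-$. Near $\mathcal S_-$, the preimage of this subspace is a finite-dimensional analytic manifold. In it, $\mathcal S$ is an analytic set and $\mathcal S_-$ is compact and semianalytic. By [Ł], $\mathcal S_-$ has a finite triangulation, and $w$ is necessarily a vertex.

For a simplex $\Delta$, let $N(\Delta)$ be the number of simplices having $\Delta$ as a proper face. Modulo $2$, this is the Euler characteristic of the link of an interior point of $\Delta$. Sullivan's theorem [S] states that the link of any point in a real analytic set has even Euler characteristic. So $N(\Delta)$ is even for $\Delta\ne w$, while $N(w)=1$. But

$$\sum_\Delta N(\Delta)=\sum_{\Delta}\big(2^{\dim\Delta+1}-2\big)$$

is even. This is a contradiction. ∎
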